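\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{On Bounded Degree Spanners of Delaunay Graphs:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We revisit the problem of pruning a Delaunay graph to bounded degree
while nearly preserving its distances. Kanj and Perkovi\'c proved that, for
every integer $k\ge 14$, a subgraph of maximum degree at most $k$ and stretch
factor $1+2\pi(k\cos\frac{\pi}{k})^{-1}$ exists and can be found in linear
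time. We give a short proof of this theorem that uses only the empty circle
property and elementary trigonometry. One telescoping inequality bounds the
length of the path that replaces a deleted edge, and a new selection rule keeps
that path in the subgraph almost by definition. The subgraph contains a
Euclidean Minimum Spanning Tree (EMST), and a few more lines extend the theorem
to $k=12$ and $k=13$.
\end{abstract}

\section*{Introduction}

Let $P$ be a set of $n$ points in the plane. In every graph on $P$ considered
here, an edge $AB$ is a straight segment of cost $|AB|$. The complete graph on
$P$ is called the \emph{Euclidean graph}, and its edges of length at most $1$
form the \emph{unit disk graph}. A spanning subgraph $H$ of a graph $G$ is a
\emph{spanner} of $G$ with \emph{stretch factor} $\rho$ if no shortest-path
distance in $H$ exceeds $\rho$ times the corresponding distance in $G$.

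Most plane spanners of the Euclidean graph start from the Delaunay graph. Keil
and Gutwin~\cite{KG} bounded its stretch factor by
$C_{del}=4\sqrt3\pi/9\approx 2.42$. Xia~\cite{Xia} lowered the bound to
$1.998$, and a recent preprint of Mo, Cheng and Ding~\cite{MCD} gives $1.5949$.
Since a Delaunay graph can have large degree, it has to be pruned. Bose,
Gudmundsson and Smid~\cite{BGS} reached degree $27$ with a constant stretch
factor, Li and Wang~\cite{LW} reached $23$, and Bose, Smid and Xu~\cite{BSX}
reached $17$. The main theorem of Kanj and Perkovi\'c~\cite{KP} gives, for every
$k\ge14$, degree $k$ and stretch factor
\[
 \rho_k=1+\frac{2\pi}{k\cos(\pi/k)}<1.47
\]
with respect to the Delaunay graph. The journal version~\cite{KPX} uses the same
algorithm.

Later constructions have smaller degree but larger stretch factor, so they do
not imply this theorem. With respect to the Delaunay graph, the stretch factor
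is about $2.86$ for degree $11$~\cite{KX}, about $2.21$ for degree
$8$~\cite{BHS}, and about $5.83$ for degree $7$~\cite{CC}. Degree $4$ can be
reached from other triangulations~\cite{KPT}.

The proof in~\cite{KP} has two parts, and we replace both. The first part bounds
the length of a detour around a deleted edge. It builds an ``outward path''
recursively, quotes a lemma of Keil and Gutwin for its length, and then joins
outward paths along a convex hull into an ``inward path'', which it estimates by
comparing perimeters of convex bodies. We bound each edge of the detour from the
circumcircle of its own triangle and add up the bounds (Lemma~\ref{length}).

The second part shows that the detour survives the pruning. In~\cite{KP} every
run of empty cones distributes extra selections to nearby edges, with a special
rule for runs of length one, and the last edge of the detour needs a nested case
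analysis of angles and cone positions. Our main idea is that deleting an edge
opens a gap at its other endpoint, and that this gap pays for keeping the two
edges beside it. If edges are examined from longest to shortest, the gap is
known by the time it is needed. One argument then covers the first, last and
intermediate steps of the detour (Lemma~\ref{kept}).

Several ingredients are borrowed. From~\cite{KP} we take the detour itself, the
selection of edges by both endpoints, the use of empty cones to pay for extra
edges, and the angle estimate in Proposition~\ref{wide}(b). Detours through
consecutive Delaunay neighbors go back to~\cite{BGS,LW}. Our wide edges are a
variant of the wide sequences of Kanj and Xia~\cite{KX}. The algorithms
in~\cite{CC,BHS} also scan the edges by length, in increasing order, and charge
edges to empty cones. The running minima in Lemma~\ref{length} correspond to the
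successive shortest edges in an induction of Carmi and Chaitman~\cite{CC}. To
our knowledge, the edge-by-edge estimate~\eqref{step} and the rule (R3) below
are new.

Section~\ref{main} proves the theorem for all $k\ge14$, together with the linear
running time and the EMST property. It also yields stretch factors below $1.55$
for degree $12$ and below $1.50$ for degree $13$, where the best earlier bound
we know of is the $2.21$ of~\cite{BHS}. Section~\ref{udg} deduces the same
degree and stretch bounds as~\cite{KP} for unit disk graphs. Our algorithm is
sequential, and we do not reprove the second result of~\cite{KP}, a
strictly-localized distributed construction.

\section{Definitions and Background}

Replacing each edge of a shortest path by a detour gives the usual criterion for
spanners.

\begin{observation}\label{edges}
If the endpoints of each edge $CB$ of $G$ are joined in a spanning subgraph $H$
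by a path of length at most $\rho|CB|$, then $H$ has stretch factor $\rho$ with
respect to $G$.
\end{observation}

We assume that $P$ does not lie on a line, as otherwise its Delaunay graph is a
path and there is nothing to prove. From now on $G$ is the \emph{Delaunay graph}
of $P$: the graph of a triangulation of $P$ in which no triangle has a point of
$P$ strictly inside its circumcircle. If there are several such triangulations,
any one will do.

A \emph{sector} at a point $C$ is an open angular region with apex $C$. The rays
along the edges of $G$ at $C$ cut the plane into sectors called \emph{corners},
and the two edges bounding a corner are \emph{consecutive} at $C$. Every corner
is an angle of a triangle of $G$, except for the outer corners along the convex
hull, which have size at least $\pi$. For an edge $CB$, let $S(C,B)$ be the
sector at $C$ formed by the ray $CB$ and the two corners beside it. Thus $CB$ is
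the only edge at $C$ that lies in $S(C,B)$.

\begin{proposition}\label{sum}
For every edge $CB$ of $G$, the sizes of $S(C,B)$ and $S(B,C)$ add up to at
least $\pi$.
\end{proposition}

\begin{proof}
For a hull edge, $S(C,B)$ contains an outer corner. Any other edge lies in two
triangles $CBX$ and $CBY$, and the sum equals $2\pi-\angle CXB-\angle CYB$.
Since $Y$ is not inside the circumcircle of $CBX$, we have
$\angle CXB+\angle CYB\le\pi$.
\end{proof}

Put $\theta=2\pi/k$. Following Yao~\cite{Yao}, divide the directions around each
point $C$ into $k$ half-open \emph{cones} of size $\theta$. In each cone that
contains edges of $G$ at $C$, fix one shortest such edge. These are the
\emph{Yao edges of $C$}.

\begin{definition}
A sector at $C$ is \emph{wide} if it contains two whole cones of $C$. An edge
$CB$ is \emph{wide at $C$} if $S(C,B)$ is wide.
\end{definition}

Every sector of size at least $3\theta$ is wide. If a corner at $C$ is wide,
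then both edges bounding it are wide at $C$.

\section{Bounded Degree Spanners of Delaunay Graphs}\label{main}

Our goal is the main theorem of~\cite{KP}.

\begin{theorem}\label{maintheorem}
Let $k\ge14$ be an integer. The Delaunay graph $G$ has a spanning subgraph $G'$
with maximum degree at most $k$ and stretch factor
$\rho_k=1+\theta/\cos(\theta/2)$, where $\theta=2\pi/k$. Given $G$, such a
subgraph can be computed in linear time.
\end{theorem}

Suppose that the edge $CB$ is not a Yao edge of $C$, and let $CA$ be the Yao
edge of $C$ in the same cone. List the edges of this cone from $CA$ to $CB$ in
angular order as $CM_0,\dots,CM_r$, where $M_0=A$ and $M_r=B$. We call this list
a \emph{fan}. Its corners are smaller than $\theta$, so each $CM_{i-1}M_i$ is a
triangle of $G$. Hence $C,M_0,M_1,\dots,M_r$ is a path in $G$, the \emph{fan
path} from $C$ to $B$ (Figure~\ref{fanfig}). We first show that fan paths are
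short, and then choose $G'$ so that every deleted edge leaves its fan path
behind.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}
\coordinate (C) at (0,0);
\coordinate (M0) at (24:5.2);
\coordinate (M1) at (16:6.0);
\coordinate (M2) at (8:6.9);
\coordinate (M3) at (0:8.2);
\draw[dashed] (C)--(M1) (C)--(M2) (C)--(M3);
\draw[very thick] (C)--(M0)--(M1)--(M2)--(M3);
\foreach \p in {C,M0,M1,M2,M3} \fill (\p) circle (2pt);
\node[left] at (C) {$C$};
\node[above] at (M0) {$A=M_0$};
\node[above right] at (M1) {$M_1$};
\node[above right] at (M2) {$M_2$};
\node[right] at (M3) {$B=M_3$};
\end{tikzpicture}
\caption{A fan, with the fan path from $C$ to $B$ in bold.}\label{fanfig}
\end{figure}

\subsection{The Fan Path}

\begin{lemma}\label{length}
The fan path from $C$ to $B$ has length at most $\rho_k|CB|$, and none of its
edges is longer than $CB$.
\end{lemma}

\begin{proof}
Take polar coordinates with origin $C$, oriented so that
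$M_j=(\ell_j,\varphi_j)$ with $0=\varphi_0<\dots<\varphi_r<\theta$. Put
$m_j=\min\{\ell_j,\dots,\ell_r\}$, so that $|CA|=m_0\le\dots\le m_r=|CB|$, and
put $\alpha_i=\varphi_i-\varphi_{i-1}$. We claim that
\begin{equation}\label{step}
 |M_{i-1}M_i|\;\le\; m_i-m_{i-1}+\frac{\alpha_i\,|CB|}{\cos(\theta/2)}
 \qquad (1\le i\le r).
\end{equation}
Summing over $i$ and adding $|CA|$ gives the bound $\rho_k|CB|$.

Fix $i$, and let $(d,\psi)$ be the point opposite $C$ on the circumcircle of
$CM_{i-1}M_i$. This circle has the polar equation $\ell=f(\varphi)$, where
$f(\varphi)=d\cos(\varphi-\psi)$. No point of $P$ is inside it, so
\[
 \ell_j\ge f(\varphi_j)\ \text{ for all $j$, with equality for $j=i-1$ and $j=i$.}
\]
As $f(\varphi_{i-1})$ and $f(\varphi_i)$ are positive, we can choose $\psi$
(modulo $2\pi$) to differ from both $\varphi_{i-1}$ and $\varphi_i$ by less than
$\pi/2$. Then $\psi\ge0$. Otherwise $f$ would strictly decrease on
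$[0,\varphi_i]$, giving $\ell_0\ge f(0)>f(\varphi_i)=\ell_i$, although $CA$ is a
Yao edge.

\emph{Case 1: $\psi\le\varphi_r$.} For $j=0$ or $j=r$ we have
$|\varphi_j-\psi|\le\theta/2$, and so
$d\cos(\theta/2)\le f(\varphi_j)\le\ell_j\le|CB|$. By the law of sines,
$|M_{i-1}M_i|=d\sin\alpha_i\le d\alpha_i$, and~\eqref{step} follows.

\emph{Case 2: $\psi>\varphi_r$.} Now $f$ increases on
$[\varphi_{i-1},\varphi_r]$, so $\ell_{i-1}\le\ell_i\le f(\varphi_j)\le\ell_j$
for all $j\ge i$. Hence $\ell_{i-1}=m_{i-1}$ and $\ell_i=m_i$. Moving from
$M_{i-1}$ to $M_i$ along a circular arc centered at $C$ and then radially shows
that $|M_{i-1}M_i|\le\alpha_im_{i-1}+m_i-m_{i-1}$, and~\eqref{step} follows
again.

For the second assertion, recall that $|CA|\le|CB|$ and $\theta\le\pi/3$. In
Case~1, $|M_{i-1}M_i|\le d\sin\theta\le2\sin(\theta/2)|CB|\le|CB|$. In Case~2,
the side $M_{i-1}M_i$ faces an angle smaller than $\pi/3$, so it is shorter than
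$\max\{\ell_{i-1},\ell_i\}=m_i\le|CB|$.
\end{proof}

\subsection{The Longest-First Yao Step}

The selection of edges rests on two facts about angles.

\begin{proposition}\label{wide}
\leavevmode
\begin{itemize}
\item[(a)] Every edge of $G$ is wide at one or both of its endpoints.
\item[(b)] If $CXY$ is a triangle of a fan at $C$ and $|CX|\le|CY|$, then the
corner $\angle CXY$ is wide and $|XY|<|CY|$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) By Proposition~\ref{sum}, one of the two sectors of the edge has size at
least $\pi/2\ge3\theta$.

(b) The angle at $C$ is less than $\theta$, and the angle at $X$ is at least the
angle at $Y$. Hence $\angle CXY>(\pi-\theta)/2\ge3\theta$, since $k\ge14$. In
particular, the angle at $X$ exceeds the angle at $C$, so $|CY|>|XY|$.
\end{proof}

Figure~\ref{algo} defines $G'$. Cones, Yao edges, wideness and consecutiveness
always refer to the original graph $G$.

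\begin{figure}[htbp]
\centering
\fbox{\begin{minipage}{0.92\textwidth}
\underline{Algorithm \textbf{Longest-First Yao Step}}\\[1mm]
\textsc{Input:} \emph{the Delaunay graph $G$ and the number $k$ of cones}\\
\textsc{Output:} \emph{a spanning subgraph $G'$ of $G$}
\begin{enumerate}
\item Examine the edges of $G$ from longest to shortest. Each endpoint $M$ of
the current edge $e$ \emph{accepts} $e$ if
\begin{itemize}
\item[(R1)] $e$ is a Yao edge of $M$, or
\item[(R2)] $e$ is wide at $M$, or
\item[(R3)] $e$ is consecutive at $M$ to a strictly longer edge $MD$ that $D$
has rejected.
\end{itemize}
Otherwise $M$ \emph{rejects} $e$.
\item Let $G'$ consist of the edges that neither endpoint rejects.
\end{enumerate}
\end{minipage}}
\caption{The longest-first Yao step.}\label{algo}
\end{figure}

\begin{lemma}\label{degree}
Every point $M$ has degree at most $k$ in $G'$.
\end{lemma}

\begin{proof}
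Call a cone of $M$ \emph{free} if it contains no edge of $G'$ at $M$. Each edge
$e=MX$ of $G'$ will distribute a charge of $1$ among the cones of $M$. If $e$ is
a Yao edge of $M$, it charges its own cone, which is not free. Otherwise it
charges $1/2$ to each of two free cones, found as follows.
\begin{itemize}
\item If (R2) applies, take two cones inside $S(M,X)$. Neither contains $e$,
for then $e$ would be alone in its cone and hence a Yao edge. So both are free.
\item Otherwise (R3) applies, with some edge $MD$. Since $D$ rejected $MD$, this
edge is not wide at $D$, so it is wide at $M$ by Proposition~\ref{wide}(a). Take
two cones inside $S(M,D)$. Both are free, because $MD$ is not in $G'$.
\end{itemize}
In both cases no edge of $G'$ lies between $e$ and the two cones. A free cone is
therefore charged only by the first edge of $G'$ clockwise from it and the first
one counterclockwise from it. So each of the $k$ cones receives at most $1$.
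\end{proof}

The algorithm can be run in linear time without sorting. As in~\cite{KP}, we
treat $k$ as a constant, and $G$ is given as a plane graph. One pass around each
point evaluates (R1) and (R2). There are $O(n)$ decisions to make, two per edge.
Through (R3), each depends on at most two others, and these concern strictly
longer edges. The dependencies thus form an acyclic digraph of size $O(n)$, and
we make the decisions in a topological order of it.

By Observation~\ref{edges} and Lemmas~\ref{length} and~\ref{degree}, the next
lemma finishes the proof of Theorem~\ref{maintheorem}.

\begin{lemma}\label{kept}
If $C$ rejects $CB$, then $G'$ contains the fan path from $C$ to $B$.
\end{lemma}

\begin{proof}
By (R1), $CB$ is not a Yao edge of $C$, so the fan $CM_0,\dots,CM_r$ is defined.
The corner $\angle CAM_1$ is wide by Proposition~\ref{wide}(b), so $A$ accepts
$CA$ by (R2). Since $C$ accepts it by (R1), $CA$ is in $G'$.

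Next we show that $C$ rejects all of $CM_1,\dots,CM_r$. None of these edges is
wide at $C$: the last one was rejected, and for $0<j<r$ the sector $S(C,M_j)$
lies within one cone. By Proposition~\ref{wide}(a) and (R2), each is accepted by
its other endpoint. Thus no $M_j$, $0\le j\le r$, rejects $CM_j$. It follows
that none of the three rules applies at $C$ to $CM_1,\dots,CM_{r-1}$, and $C$
rejects these edges as well as $CM_r$.

Finally, write any edge $M_{i-1}M_i$ as $XY$ with $|CX|\le|CY|$ and $Y\ne A$.
This is possible because $CA$ is a shortest edge of the fan. By
Proposition~\ref{wide}(b), $XY$ is wide at $X$, so $X$ accepts it by (R2). At
$Y$ it is consecutive to the strictly longer edge $YC$, which $C$ has rejected,
so $Y$ accepts it by (R3).
\end{proof}

The consequences drawn in~\cite{KP} for Euclidean graphs follow in the same way
as there.

\begin{corollary}\label{emst}
The graph $G'$ contains an EMST of $P$.
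\end{corollary}

\begin{proof}
Since $G$ contains an EMST~\cite{book}, Kruskal's algorithm on $G$ returns one.
Break ties in favor of edges of $G'$. By Lemmas~\ref{length} and~\ref{kept}, the
endpoints of an edge outside $G'$ are already connected when that edge is
examined, so it is never chosen.
\end{proof}

The graph $G$ can be built in $O(n\log n)$ time~\cite{book}, and it has stretch
factor $C_{del}$ with respect to the Euclidean graph~\cite{KG}. This gives the
following, in which $C_{del}$ may be replaced by any better bound for $G$.

\begin{theorem}\label{euclid}
Let $k\ge14$, and let $P$ have no four cocircular points. In $O(n\log n)$ time
one can compute a plane spanner of the Euclidean graph on $P$ that has maximum
degree at most $k$, has stretch factor $\rho_kC_{del}$, and contains an EMST.
\end{theorem}

\begin{remark}
These results also hold for $k=12$ and $k=13$. The only step that needed more
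than $k\ge12$ was the wideness of $\angle CXY$ in Proposition~\ref{wide}(b). To
recover it, use the same cone boundaries at all points, none parallel to an edge
of $G$. Measure directions in units of $\theta$, so that the boundaries are at
the integers and $CX$, $CY$ have directions $0<x<y<1$. Then $XC$ has direction
$k/2+x$, and $\angle CXY\ge k/4-(y-x)/2$. So this corner contains all directions
strictly between $k/4+(x+y)/2$ and $k/2+x$. These include the interval $[4,6]$
if $k=12$, or if $k=13$ and $x\le1/2$. They include $[5,7]$ if $k=13$ and
$x>1/2$.
\end{remark}

\section{Geometric Spanners of Unit Disk Graphs}\label{udg}

Let $U$ be the unit disk graph on $P$, and assume that no four points of $P$ are
cocircular. We use one known fact: the graph $G\cap U$ of Delaunay edges of
length at most $1$ has stretch factor $C_{del}$ with respect to
$U$~\cite{LCWW,BMNSZ}.

\begin{theorem}
For $k\ge12$, the graph $G'\cap U$ is a plane spanner of $U$ with maximum degree
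at most $k$ and stretch factor $\rho_kC_{del}$. It can be computed in
$O(n\log n)$ time, and it contains an EMST if $U$ is connected.
\end{theorem}

\begin{proof}
If $C$ rejects an edge $CB$ of $G\cap U$, then the fan path from $C$ to $B$ lies
in $G'$ by Lemma~\ref{kept} and in $U$ by Lemma~\ref{length}. So $G'\cap U$ has
stretch factor $\rho_k$ with respect to $G\cap U$. If $U$ is connected, every
EMST lies in $U$, and Corollary~\ref{emst} applies. The other properties are
inherited from $G'$.
\end{proof}

Decisions made by (R3) can depend on one another along a chain of edges, so this
construction is not strictly localized. For that setting we refer
to~\cite{KP,KPX}.

\end{document}
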